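# Square-root reinforcement on ℤ: Gaussian local times and logarithmic range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vertex-reinforced random walk on ℤ with weight of order $\sqrt k$, the borderline case at which the known arguments for weak reinforcement stop. We prove that its range after $n$ steps is almost surely of order $\log n$. When the weight equals $\sqrt k$ up to a polynomially small relative error, we also identify the local times: the occupation measure almost surely satisfies a local central limit theorem, with variance $\frac14\log n$. As in Kious's work on stuck walks, we combine a time-line construction with a comparison to a linear system. Here the system is a discrete heat equation for the square roots of the local times.

*AMS subject classifications.* Primary 60K35; secondary 60F15, 60G42.

*Key words.* Reinforced random walks, local times, time-line construction, heat equation, martingale.

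## 1. Introduction

Fix a weight function $w:\{0,1,2,\dots\}\to(0,\infty)$. For a nearest neighbor path $X=(X_n)_{n\ge0}$ on $\mathbb Z$, put
$$Z_n(x):=\sum_{m=0}^n \mathbf 1_{\{X_m=x\}},\qquad R_n:=\{X_0,\dots,X_n\},$$
and let $(\mathcal F_n)$ be its natural filtration. The vertex-reinforced random walk (VRRW) starts at $0$ and moves according to
$$\mathbb P(X_{n+1}=X_n\pm1\mid\mathcal F_n)=\frac{w(Z_n(X_n\pm1))}{w(Z_n(X_n-1))+w(Z_n(X_n+1))}.\tag{1.1}$$

The model goes back to Pemantle [9]. For weights of order $k^\alpha$, its behavior depends strongly on $\alpha$. With linear weight, the walk has finite range [10] and ends up on five sites [14]. Volkov [16] showed that it ends up on two sites when $\alpha>1$, and that its range is infinite when $\alpha<1$. Weights close to linear are studied in [1, 2].

For weak reinforcement, Schapira [11] proved a zero–one law, which was then completed as follows.

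**Theorem 1.1** (Chen and Kozma [3], Singh [13]). *If $w$ is nondecreasing and of order $k^\alpha$ with $\alpha<1/2$, then almost surely every site is visited infinitely often.*

Both papers stop short of $\alpha=1/2$. The argument of [3] needs a bound on the local time just behind the walker when it discovers a new site. That bound, taken from [11], requires $\alpha<1/2$, and the remaining exponents are left open in [3]. A change of behavior at $\alpha=1/2$ has been predicted informally; we recall this being attributed to Tóth and to Tarrès, and we claim no priority for the heuristic picture. We know of no earlier rigorous answer to the following question.

**Problem 1.2.** *For the square-root weight, how fast does the range grow, and how does the walk distribute its time over the range?*

We use two assumptions, both satisfied by $w(k)=\sqrt{k+1}$.

- **(H1)** $w$ is nondecreasing, $w(0)<w(1)$, and $w(k)/\sqrt{k+1}$ is bounded away from $0$ and $\infty$.
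- **(H2)** $w(k)=\sqrt k\,(1+O(k^{-\gamma}))$ for some $\gamma\in(0,1/2)$.

Our main result gives the exact asymptotic profile of the local times.

**Theorem 1.3.** *Assume (H1) and (H2). Almost surely,*
$$\lim_{n\to\infty}\ \sup_{x\in\mathbb Z}\left|\frac{\sqrt{\log n}}{n}\,Z_n(x)-\sqrt{\frac2\pi}\,\exp\Big(-\frac{2x^2}{\log n}\Big)\right|=0.$$

The range lives on a larger scale, and its order requires only (H1).

**Theorem 1.4.** *Assume (H1). There are deterministic constants $0<c<C$ such that, almost surely, for all large $n$,*
$$[-c\log n,\,c\log n]\cap\mathbb Z\ \subset\ R_n\ \subset\ [-C\log n,\,C\log n].$$

**Remark 1.5.** By Theorem 1.3, the empirical law of $X_0/\sqrt{\log n},\dots,X_n/\sqrt{\log n}$ converges almost surely to the centered normal law of variance $1/4$. Also, $Z_n(x)\sim n\sqrt{2/(\pi\log n)}$ for each fixed $x$. In particular the walk is recurrent, but the point of the theorem is the profile, in which no random constant survives.

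The strategy resembles that of Kious's study of stuck walks [6], whose time-line construction we adapt. There, the local times at interior sites are shown to approach the solutions of a linear system, and a time-line construction compares the times consumed on the two sides of a site. The construction is due to Rubin (see [5, 12]), in a variant of Tarrès [15]. In [6] the walk lives on a finite set and the linear system is static. Here the set grows and the system is an evolution equation, so the main work is to control the moving boundary. We do not need the monotone coupling of [6, 15].

We also borrow the sums $Y^\pm$ below from [14], and the use of electrical resistances from [5, 3, 13]. The backward tracing of Section 4 is in the spirit of the domino argument of [11]. Sublinear reinforcement on trees is studied in [7], and a continuous-time relative on $\mathbb Z$ in [4].

## 2. Sketch of the proof of Theorems 1.3 and 1.4

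Assumption (H1) is in force throughout. The letters $c,C$ denote positive deterministic constants that depend only on $w$ and may change from line to line. Numbered constants are fixed. In "for all large $n$", the threshold may be random.

Set
$$v_n(x):=w(Z_n(x)),\qquad u_n(x):=\sum_{k<Z_n(x)}\frac1{w(k)}.$$
At visited sites, both quantities are comparable to $\sqrt{Z_n(x)}$. Define
$$Y_n^\pm(x):=\sum_{m<n}\frac{\mathbf 1_{\{X_m=x,\,X_{m+1}=x\pm1\}}}{v_m(x\pm1)},\qquad
T_n^\pm(x):=\sum_{m<n}\frac{\mathbf 1_{\{X_m=x,\,X_{m+1}=x\pm1\}}}{v_m(x)\,v_m(x\pm1)}.$$
Then
$$u_n(x)=Y^+_n(x-1)+Y^-_n(x+1)+\frac{\mathbf 1_{\{x=0\}}}{w(0)},\tag{2.1}$$
$$Y^\pm_{n+1}(x)-Y^\pm_n(x)=v_n(x)\,\big(T^\pm_{n+1}(x)-T^\pm_n(x)\big).\tag{2.2}$$
The $k$th nonzero term of $T^\pm(x)$ is at most $C/k$. Hence
$$T_n(x):=T_n^+(x)+T_n^-(x)\le C\log(2+Z_n(x)).\tag{2.3}$$

We call the processes $T^\pm(x)$ *gauges*. The *four gauges at $x$* are
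$$T^+(x-1),\quad T^-(x),\quad T^+(x),\quad T^-(x+1).$$
Neighboring sites have two gauges in common. The reference gauge is $\tau_n:=T_n^+(0)$.

Suppose for a moment that all gauges advanced at the same speed. Then (2.1) and (2.2) would give $du(x)/d\tau=v(x-1)+v(x+1)$. Under (H2) we have $v\approx u/2$, so this would be the linear system
$$\frac{du}{d\tau}=\mathcal Au,\qquad \mathcal Af(x):=\frac{f(x-1)+f(x+1)}2.$$
Its solutions are $e^\tau$ times solutions of the discrete heat equation, which explains Theorem 1.3.

To compare the gauges, we build the walk from time-lines. Let $\xi^\pm_k(x)$, for $x\in\mathbb Z$ and $k\ge1$, be independent exponential variables of mean one.

- While the walker is at $x$, one clock runs on each of the two oriented edges leaving $x$. All other clocks are paused.
- When a clock rings, the walker jumps along its edge.
- The $k$th clock of $(x,x\pm1)$ is set as soon as the walker is at $x$ and has made $k-1$ jumps along this edge. Its duration is $\xi_k^\pm(x)$ divided by the current value of $v(x\pm1)$.

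The value of $v(x\pm1)$ cannot change before that clock rings. By lack of memory, the jump chain therefore has law (1.1); compare [6, Proposition 2.5]. We measure the noise at $x$ by
$$\nu_x:=1+\max_\pm\ \sup_{k\ge1}\ k^{-2/3}\Big|\sum_{i\le k}(\xi_i^\pm(x)-1)\Big|.$$
The $\nu_x$ are i.i.d., and Bernstein's inequality shows that they have moments of all orders.

The first estimate says that a frequently visited site synchronizes its gauges.

**Proposition 2.1.** *For every $x$ and all $m\le n$, the increments between times $m$ and $n$ of any two of the four gauges at $x$ differ by at most $C_1\nu_x\,v_m(x)^{-2/3}$.*

Let $H_z$ be the hitting time of $z$. For $z\ge1$ with $H_z<\infty$, put
$$r(z):=\frac1{w(0)\,v_{H_z}(z-1)}.$$
This is the first jump of the gauge $T^+(z-1)$. The second estimate says that gauges tend to decrease away from the origin.

**Proposition 2.2.** *Almost surely, for all large integers $y$, all $n\ge0$ and all $0\le b\le x\le y$,*
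$$T_n^+(x)+c\sum_{b<z\le x,\ H_z\le n}r(z)\ \le\ T_n^+(b)+C\log y.$$

Both are proved in Section 3. The next result, proved in Section 4, is a converse to (2.3): a large local time must be accounted for by a large gauge somewhere.

**Proposition 2.3.** *There are constants $\delta,C_2>0$ for which the following holds pathwise. Let $h:\mathbb Z\to[1,\infty]$ satisfy $\sum_x\nu_xh(x)^{-2/3}\le\delta$. For every $x$ and $n$, there is a site $z$ such that $v_n(y)\ge h(y)$ for all $y$ strictly between $x$ and $z$, and*
$$v_n(x)\le\min\{C_2h(z),\,v_n(z)\}\,\exp\big(C_2T_n(z)-|x-z|\big).$$

In Section 5 we apply it just behind the rightmost visited site and obtain an upper bound on the range.

**Proposition 2.4.** *Almost surely, $R_n\subset[-C\log n,C\log n]$ for all large $n$.*

Finally, Section 6 justifies the linear system. We use $\tau$ as the time parameter. Once $\tau_n\to\infty$ is known, we write
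$$n(t):=\max\{n:\tau_n\le t\},\qquad u^t:=u_{n(t)},\qquad v^t:=v_{n(t)}.$$

**Proposition 2.5.** *Almost surely, $\tau_n\ge c\log n$ for all large $n$, and the following hold for all large integers $j$.*

*(i) We have $u^j(0)\ge e^{cj}$. If $u^j(x)\ge j^C$, then $u^{j+1}(x\pm1)\ge c\,u^j(x)$.*

*(ii) Under (H2), for all $t\in[j,j+1]$,*
$$\Big\|u^t-u^j-\int_j^t\mathcal Au^s\,ds\Big\|_1\le Cj^{-4}\,\|u^{j+1}\|_1 .$$

We now deduce the two theorems from these statements.

**Proof of Theorem 1.4.** The upper bound is Proposition 2.4. For the lower bound, let $J:=\lfloor\tau_n/2\rfloor$. If $c'\in(0,1)$ is a small enough constant, induction on $i$ in Proposition 2.5(i) gives
$$u^{J+i}(\pm i)\ge c^{\,i}e^{cJ}\ge(2J)^C\qquad\text{for }0\le i\le c'J.$$
Since $J+i<\tau_n$, the sites $\pm i$ have been visited by time $n$. We conclude with $\tau_n\ge c\log n$. ∎

**Proof of Theorem 1.3.** Let $P_t:=e^{t(\mathcal A-I)}$ be the semigroup of the continuous-time simple random walk with jump rate one, and let $g^t:=e^{-t}u^t$. By Proposition 2.5(ii) and Gronwall's lemma,
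$$\|u^t-e^{(t-j)\mathcal A}u^j\|_1\le Cj^{-4}\|u^{j+1}\|_1\qquad(j\le t\le j+1).$$
Taking $t=j+1$ shows that $\|u^{j+1}\|_1\le3\|u^j\|_1$ for large $j$. Therefore
$$\|g^t-P_{t-j}g^j\|_1\le Cj^{-4}\|g^j\|_1\qquad(j\le t\le j+1).\tag{2.4}$$
The operator $P_t$ preserves the mass of nonnegative functions. Hence $\|g^t\|_1$ converges to a random limit $\mathcal W\in(0,\infty)$.

Fix a large integer $i$. Iterating (2.4) gives
$$g^t=P_{t-i}g^i+\sum_{j=i}^{\lfloor t\rfloor}P_{(t-j-1)_+}e_j,\qquad\text{with }\|e_j\|_1\le C\mathcal Wj^{-4}.$$
We have $\|P_sf\|_\infty\le C(1+s)^{-1/2}\|f\|_1$. Separating $j\le t/2$ from $j>t/2$, we find that the sum has supremum norm at most $C\mathcal W(i^{-3}t^{-1/2}+t^{-3})$.

The function $g^i$ has finite support, so the local central limit theorem [8] applies to $P_{t-i}g^i$. Let $\varphi$ be the standard normal density. Sending $t\to\infty$ and then $i\to\infty$, we obtain
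$$\sup_x\big|\sqrt t\,g^t(x)-\mathcal W\varphi(x/\sqrt t)\big|\to0.$$

Now take $t=\tau_n$ and put $G_n:=\sqrt t\,e^{-t}u_n$. For every $\varepsilon>0$ we have $u^{t-\varepsilon}\le u_n\le u^t$. Hence
$$\sup_x|G_n(x)-\mathcal W\varphi(x/\sqrt t)|\to0,\qquad \|G_n\|_1=O(\sqrt t).$$
It follows that $\sum_xG_n(x)^2\sim\mathcal W^2\sqrt t/(2\sqrt\pi)$.

By (H2), for every $\varepsilon>0$ there is $C_\varepsilon$ with $|Z_n(x)-u_n(x)^2/4|\le\varepsilon u_n(x)^2+C_\varepsilon$. Only $O(t)$ sites have been visited. Summing over $x$, and then dividing by $n$, we get
$$n\sim\frac{\mathcal W^2e^{2t}}{8\sqrt{\pi t}},\qquad \sup_x\Big|\sqrt t\,\frac{Z_n(x)}n-\frac{e^{-x^2/t}}{\sqrt\pi}\Big|\to0.$$
The first relation gives $t\sim\frac12\log n$, and the second is then the theorem. ∎

## 3. Time-line estimates and martingale arguments

### 3.1. Proof of Proposition 2.1

The successive crossings of the edge $\{x-1,x\}$ alternate in direction. They therefore add alternately to $T^+(x-1)$ and to $T^-(x)$, and the amounts added are nonincreasing. So the increments of these two gauges between times $m$ and $n$ differ by at most
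$$\frac1{v_m(x-1)v_m(x)}\le Cv_m(x)^{-2/3}.$$
The same holds for $T^+(x)$ and $T^-(x+1)$. It remains to compare $T^+(x)$ with $T^-(x)$.

Let $\theta$ be the continuous time spent at $x$ up to the $n$th jump of the walk. Fix a sign $\pm$. Let $N\le Z_n(x)$ be the number of jumps from $x$ to $x\pm1$ up to that time, and write the duration of the $k$th clock on this edge as $a_k\xi_k^\pm(x)$. Then $a_k$ is nonincreasing, $a_k\le C/\sqrt k$, and $Y_n^\pm(x)=\sum_{k\le N}a_k$.

The time $\theta$ consists of $N$ completed clocks and part of the next one. Thus
$$0\le\theta-\sum_{k\le N}a_k\xi_k^\pm(x)\le \frac{C\xi^\pm_{N+1}(x)}{\sqrt{N+1}}\le C\nu_x(N+1)^{1/6}.$$
Summation by parts gives
$$\Big|\sum_{k\le N}a_k(\xi_k^\pm(x)-1)\Big|\le\nu_x\sum_{k\le N}a_k\big(k^{2/3}-(k-1)^{2/3}\big)\le C\nu_xN^{1/6}.$$
The same $\theta$ serves for both signs. Hence $M_n:=Y_n^+(x)-Y_n^-(x)$ satisfies
$$|M_n|\le C\nu_x\,v_n(x)^{1/3}.$$

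Write $v_k$ for $v_k(x)$. By (2.2), the increment of $T^+(x)-T^-(x)$ between $m$ and $n$ equals
$$\sum_{k=m}^{n-1}\frac{M_{k+1}-M_k}{v_k}=\frac{M_n}{v_n}-\frac{M_m}{v_m}+\sum_{k=m}^{n-1}M_{k+1}\Big(\frac1{v_k}-\frac1{v_{k+1}}\Big).$$
Since $v_k\le v_{k+1}\le Cv_k$, the last sum is at most $C\nu_x\int_{v_m}^\infty s^{-5/3}\,ds$ in absolute value. All three terms are therefore bounded by $C\nu_xv_m^{-2/3}$. ∎

### 3.2. Proof of Proposition 2.2

For $z\ge1$, let $r_1\ge r_2\ge\cdots$ be the amounts added to the gauges by the successive crossings of $\{z-1,z\}$. The first crossing goes to the right, so
$$D_n(z):=T_n^+(z-1)-T_n^-(z)=r_1-r_2+r_3-\cdots,$$
where the sum runs over the crossings made by time $n$.

We have $r_1=r(z)$ and $r_2\le r(z)\,w(0)/w(1)$. Since $w(0)<w(1)$,
$$D_n(z)\ge c\,r(z)\,\mathbf 1_{\{H_z\le n\}}.\tag{3.1}$$
Also $r_k\le\min\{r(z),C/k\}$, which gives $\sum_kr_k^2\le Cr(z)$.

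Fix $0\le b<x\le y$. By (1.1), the process
$$S_n:=\sum_{z=b+1}^x\big(T_n^+(z)-T_n^-(z)\big)=T_n^+(x)-T_n^+(b)+\sum_{z=b+1}^xD_n(z)$$
is a martingale with bounded increments. Its increments come from crossings of the edges $\{z-1,z\}$ with $b<z\le x+1$. The sum $[S]_n$ of their squares therefore satisfies
$$[S]_n\le C+C\sum_{z=b+1}^xD_n(z).$$

For $|s|\le1/2$ we have $e^{s-s^2}\le1+s$. So $\exp(\lambda S_n-\lambda^2[S]_n)$ is a supermartingale when $\lambda>0$ is a small constant. By the maximal inequality, with probability at least $1-y^{-4}$,
$$S_n\le\lambda[S]_n+4\lambda^{-1}\log y\le\frac12\sum_{z=b+1}^xD_n(z)+C\log y\qquad\text{for all }n,$$
provided $\lambda$ is small enough. A union bound over $b$ and $x$, the Borel–Cantelli lemma and (3.1) finish the proof. ∎

## 4. Tracing a local time backward: Proof of Proposition 2.3

Choose $\kappa>1$ such that $w(\lfloor k/2\rfloor)\ge w(k)/\kappa$ for all $k$. We will take $C_2>\max\{\kappa,w(1)\}$.

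We construct a sequence of pairs (site, time), starting from $(x,n)$. At the pair $(y,m)$, put $V:=v_m(y)$ and apply the first of the following rules that is available.

1. **Stop** if $V<C_2h(y)$.
2. **Move** to $(y',m)$ if some neighbor $y'$ of $y$ has $v_m(y')\ge eV$.
3. **Go back** to $(y,m')$, where $m'$ is the last time at which $Z_{m'}(y)=\lfloor Z_m(y)/2\rfloor$.

In the third rule, $V>w(1)$ implies $Z_m(y)\ge2$, so $m'$ exists and $m'<m$. At a fixed time only finitely many moves are possible. The procedure therefore stops, at some site $z$, after $p\ge|x-z|$ moves and $q$ backward steps.

Every site $y$ strictly between $x$ and $z$ was passed without stopping, so $v_n(y)\ge h(y)$. Each move multiplies $V$ by at least $e$, and each backward step divides it by at most $\kappa$. Hence
$$v_n(x)\,e^{p}\kappa^{-q}\le\min\{C_2h(z),\,v_n(z)\}.\tag{4.1}$$
It remains to bound $q$, which we may assume is positive.

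Consider a backward step from $(y,m)$ to $(y,m')$. On the one hand,
$$u_m(y)-u_{m'}(y)\ge \frac{Z_m(y)}{2V}\ge cV.$$
On the other hand, $v(y\pm1)\le eV$ up to time $m$, because no move was available. By (2.1) and (2.2), one of the gauges $T^+(y-1)$ and $T^-(y+1)$ increases by at least $c_0$ between $m'$ and $m$. Here $c_0>0$ depends only on $w$.

Let $y^*$ be the site of the last pair before the final one. Then $|z-y^*|\le1$, so one of $T^+(z)$, $T^-(z)$ is among the four gauges at $y^*$. Call it $T^*$.

Every site $y''$ between $y$ and $y^*$, endpoints included, satisfies $v_{m'}(y'')\ge h(y'')$. For $y''=y$, this follows from $v_{m'}(y)\ge V/\kappa$. Any other such site is passed later in the procedure, at a time at most $m'$, without stopping.

We apply Proposition 2.1 at each of these sites. It shows that $T^*$ increases by at least $c_0-C_1\delta$ between $m'$ and $m$. Take $\delta:=c_0/(2C_1)$. The time intervals of different backward steps do not overlap, so
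$$q\le 2T_n(z)/c_0.$$
Inserting this in (4.1) proves the proposition, once $C_2\ge2(\log\kappa)/c_0$. ∎

## 5. The walk has logarithmic range: Proof of Proposition 2.4

If the numbers $r(z)$ are not small on average, Proposition 2.2 forces $\tau$ to be large. If they are small, the local time just behind the newest site is typically large while the nearby gauges are small. Proposition 2.3 then traces that local time all the way to the origin.

We first quantify the smallness of the gauges.

**Lemma 5.1.** *There is $C_3\ge1$ such that, if $z\ge1$ and $H_{z+1}<\infty$, any two of the four gauges at $z$ differ at all times by at most*
$$\mu_z:=C_3\,\nu_z\,\big(r(z)+r(z+1)\big)^{1/4}.$$

**Proof.** Put $\bar r:=r(z)+r(z+1)$, which is at most $C$, and $V:=\bar r^{-3/8}$. Let $m\le\infty$ be the first time at which $v_m(z)\ge V$. Up to time $m$, each of the four gauges makes at most $CV^2$ jumps, each of size at most $\bar r$. After time $m$, their increments differ by at most $C_1\nu_zV^{-2/3}$, by Proposition 2.1. Both $V^2\bar r$ and $V^{-2/3}$ equal $\bar r^{1/4}$. ∎

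**Proof of Proposition 2.4.** By symmetry, it suffices to show that, almost surely, $\log H_L\ge cL$ for all large $L$. We may assume $H_L<\infty$.

Fix an integer $A$ such that
$$\mathbb E\big[\nu_0\mathbf 1_{\{\nu_0>A\}}\big]<\tfrac18,\qquad\sum_{i\ge1}(A+i)^{-3}\le\delta.$$
Put $C_4:=C_2\sup_{i\ge1}(A+i)^6e^{1-i/2}$. Then fix $\Lambda\ge4C_2$ so large that $\Lambda^4/w(0)>\max\{C_4,w(1)\}$. A small constant $\varepsilon>0$ is chosen below.

*Case 1: $\sum_{z=1}^Lr(z)\ge\varepsilon L$.* Apply Proposition 2.2 with $b=0$, $x=y=L$ and $n=H_L$. Together with (2.3), it gives
$$c\varepsilon L\le C\log(3+H_L)+C\log L,$$
which is the required bound.

*Case 2: $\sum_{z=1}^Lr(z)<\varepsilon L$.* Define
$$g(z):=\Lambda\mu_z+\nu_z\mathbf 1_{\{\nu_z>A\}}.$$
By Hölder's inequality and the strong law for $\nu_z^{4/3}$, we have $\sum_{z=1}^{L-1}\mu_z\le C\varepsilon^{1/4}L$ for large $L$. We can therefore choose $\varepsilon$, deterministically, so that $\sum_{z=1}^{L-1}g(z)\le L/4$ for large $L$.

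As in Riesz's rising sun lemma, let $x^*\in\{1,\dots,L\}$ maximize $x-\sum_{z=1}^{x-1}g(z)$. Then $x^*\ge3L/4$, and
$$\sum_{z=x^*-i}^{x^*-1}g(z)\le i\qquad(1\le i<x^*).\tag{5.1}$$
Let $n:=H_{x^*}$. We draw three consequences from (5.1).

First, $\nu_{x^*-i}\le A+i$.

Second, $T_n^\pm(x^*)=0$, so Lemma 5.1 applied at the sites $x^*-1,\dots,x^*-i$ gives
$$T_n(x^*-i)\le2\sum_{z=x^*-i}^{x^*-1}\mu_z\le\frac{2i}\Lambda.$$

Third, the case $i=1$ gives $r(x^*)\le\Lambda^{-4}$. This means that
$$v_n(x^*-1)\ge\Lambda^4/w(0)>\max\{C_4,w(1)\}.\tag{5.2}$$

Set $h(x^*-i):=(A+i)^6$ for $1\le i<x^*$, and $h:=\infty$ elsewhere. By the first consequence and the choice of $A$, this function is admissible in Proposition 2.3. We apply that proposition at the site $x^*-1$ and time $n$. Since $h(0)=h(x^*)=\infty$, the resulting site $z$ lies in $[0,x^*]$.

If $z=x^*$, then $v_n(x^*-1)\le v_n(x^*)=w(1)$. If $z=x^*-i$ with $1\le i<x^*$, then
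$$v_n(x^*-1)\le C_2(A+i)^6\exp\big(2C_2i/\Lambda-(i-1)\big)\le C_4.$$
Both possibilities contradict (5.2). So $z=0$, and (2.3) gives
$$w(0)\le v_n(0)\,e^{C_2T_n(0)-(x^*-1)}\le(n+3)^Ce^{1-x^*}.$$
Since $n\le H_L$ and $x^*\ge3L/4$, we again obtain $\log H_L\ge cL$. ∎

## 6. The asymptotic linear system: Proof of Proposition 2.5

We first show that a site which is cut off from the origin by a rarely visited site cannot have a large local time.

Almost surely, for all large integers $y$, we have $\nu_z\le y$ for all $|z|\le y$. Consequently,
$$\sum_{|z|\le y}\nu_z\,(y^6)^{-2/3}\le3y^{-2}.\tag{6.1}$$

**Lemma 6.1.** *Almost surely, the following hold for all large $y$, all $n$ such that $R_n\subset(-y,y)$, and all $x$.*

*(i) $v_n(x)\le y^Ce^{C\tau_n}$.*

*(ii) If $v_n(b)<y^6$ for some $b$ between $0$ and $x$, endpoints included, then $v_n(x)\le y^C$.*

**Proof.** We may assume $x\in R_n$. For $z\ge1$ we have $T_n^-(z)\le T_n^+(z-1)$. Proposition 2.2 and its mirror image therefore give
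$$T_n(z)\le2T_n(b)+C\log y\qquad\text{if }0\le b\le z\le y\ \text{ or }\ -y\le z\le b\le0.\tag{6.2}$$

Take $h:=y^6$ on $[-y,y]$ and $h:=\infty$ elsewhere. By (6.1), Proposition 2.3 applies. The sites strictly between $x$ and the resulting site $z$ have all been visited, so $|z|\le y$. Hence
$$v_n(x)\le C_2y^6e^{C_2T_n(z)}.$$

For (i), use (6.2) with $b=0$, together with the bound $T_n(0)\le2\tau_n+C\nu_0$ from Proposition 2.1.

For (ii), the case $b=x$ is immediate. By symmetry we may assume $0\le b<x$. The site $b$ cannot lie strictly between $x$ and $z$, so $z\ge b$. By (2.3), $T_n(b)\le C\log y$, and (6.2) concludes. ∎

**Proof of Proposition 2.5.** By Proposition 2.4, Lemma 6.1(i) applies with $y=\lceil(\log n)^2\rceil$. It gives
$$n\le\sum_xZ_n(x)\le y^Ce^{C\tau_n}.$$
Thus $\tau_n\ge c\log n$ for large $n$.

Let $j$ be large. The $k$th jump of $\tau$ has size at most $C/k$, so $\tau$ needs at least $e^{cj}$ jumps to exceed $j$. Hence $u^j(0)\ge e^{cj}$, and
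$$0\le t-\tau_{n(t)}\le Ce^{-cj}\qquad(t\ge j).\tag{6.3}$$

From now on, take $y:=j^2$. Since $\log n(j+1)\le Cj$, Proposition 2.4 shows that $R_{n(j+1)}\subset(-y,y)$.

Call $x$ *linked* at time $m$ if $v_m(b)\ge y^6$ for every $b$ between $0$ and $x$, endpoints included. A linked site stays linked. If $x$ is linked at time $m$ and $m\le n\le n(j+1)$, we can apply Proposition 2.1 at all these sites $b$. With (6.1), this gives
$$\big|\big(T_n^\pm(x)-T_m^\pm(x)\big)-(\tau_n-\tau_m)\big|\le Cj^{-4}.\tag{6.4}$$

*Proof of (i).* Suppose $u^j(x)\ge j^C$, with $C$ large. By Lemma 6.1(ii), $x$ is linked at time $n(j)$. By (6.3) and (6.4), both gauges $T^\pm(x)$ increase by at least $1/2$ between $n(j)$ and $n(j+1)$. Then (2.1) and (2.2) give
$$u^{j+1}(x\pm1)\ge\tfrac12v^j(x)\ge c\,u^j(x).$$

*Proof of (ii).* Fix $x\in R_{n(j+1)}$ and $t\in[j,j+1]$. We compare the two sums
$$Y^\pm_{n(t)}(x)-Y^\pm_{n(j)}(x)=\sum_{k=n(j)}^{n(t)-1}v_k(x)\big(T^\pm_{k+1}(x)-T^\pm_k(x)\big)$$
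and
$$\int_{\tau_{n(j)}}^{\tau_{n(t)}}v^s(x)\,ds=\sum_{k=n(j)}^{n(t)-1}v_k(x)\,(\tau_{k+1}-\tau_k).$$

At the times $k$ at which $x$ is not yet linked, $v_k(x)\le j^C$ by Lemma 6.1(ii). By (2.3) and (6.3), these times contribute at most $j^C$ to either sum.

On the remaining interval of times, we sum by parts, using (6.4) and the monotonicity of $v_k(x)$. The contributions of this interval to the two sums differ by at most $Cj^{-4}v^{j+1}(x)$.

By (6.3), replacing the limits of integration by $j$ and $t$ costs no more than this. Finally, (H2) gives
$$\big|v^s(x)-\tfrac12u^s(x)\big|\le Cv^s(x)^{1-2\gamma}\le j^{-4}v^s(x)+j^C.$$
Altogether,
$$\Big|Y^\pm_{n(t)}(x)-Y^\pm_{n(j)}(x)-\frac12\int_j^tu^s(x)\,ds\Big|\le Cj^{-4}u^{j+1}(x)+j^C.$$

For $x\notin R_{n(j+1)}$, the left-hand side vanishes. Summing over the at most $2y$ visited sites and using (2.1), we get
$$\Big\|u^t-u^j-\int_j^t\mathcal Au^s\,ds\Big\|_1\le Cj^{-4}\|u^{j+1}\|_1+j^C.$$
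Since $\|u^{j+1}\|_1\ge e^{cj}$, the last term is absorbed by the first. ∎

## 7. Generalizations

The assumption $w(0)<w(1)$ enters only through (3.1). Assumption (H2) is needed only to close the linear system and to recover $Z_n$ from $u_n$.

We leave three questions open.

1. Does $|R_n|/\log n$ converge? The ends of the range advance through sites with small local times, where the linear system is not valid. A limit may therefore depend on the first values of $w$.
2. Theorem 1.3 describes the position at a uniformly chosen time before $n$. Does $X_n/\sqrt{\log n}$ itself converge in law to the same normal distribution?
3. The square-root weight formally linearizes the evolution on any graph. However, Section 3 uses the fact that crossings of an edge alternate in direction, which fails on $\mathbb Z^d$ for $d\ge2$. Does a Gaussian profile appear there?
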